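\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Connected sums and spectral Ricci bounds]{A short proof of the connected sum theorem for spectral Ricci lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq3$ and $\gamma>\frac{n-1}{n-2}$. We give a short proof of the theorem of Antonelli and Xu that a tunnel can be attached to a complete $n$-manifold with an arbitrarily small loss in the bound
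\[
\lambda_1(-\gamma\Delta+\Ric)\geq\lambda.
\]
The Green's function in their argument is replaced by an explicit supersolution with a weaker pole. The inequality on the model tunnel then becomes strict, and the gluing follows by continuity.
\end{abstract}

\maketitle

\section{Introduction}

Given a smooth Riemannian manifold $(M^n,g)$, denote by $\Ric(x)$ the least eigenvalue of the Ricci tensor at $x$. This is a locally Lipschitz function. For $\gamma>0$ and $\lambda\in\RR$, a complete manifold $M$ is said to \textit{satisfy $\lambda_1(-\gamma\Delta+\Ric)\geq\lambda$} when the following conditions hold:
\begin{enumerate}[label={(\Alph*)}, topsep=2pt, itemsep=1pt]
    \item $\int_M\big(\gamma|\nabla\varphi|^2+\Ric\cdot\varphi^2\big)\geq\lambda\int_M\varphi^2$ for every $\varphi\in C^1_c(M)$;
    \item some positive function $u\in C^{2,\alpha}_{\loc}(M)$, $0<\alpha<1$, satisfies $-\gamma\Delta u+\Ric\cdot u\geq\lambda u$.
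\end{enumerate}
Each condition implies the other \cite{FCS}, and in \cite{AX25} either one serves as the definition. We work with (B).

For $n\geq3$, the consequences of such a bound depend on how $\gamma$ compares with $\frac{n-1}{n-2}$. Suppose that $M$ is closed, $\gamma\leq\frac{n-1}{n-2}$ and $\lambda>0$. Then Bour--Carron \cite{BC} bound the first Betti number of $M$, and Antonelli--Xu \cite{AX24} prove a sharp volume bound and the finiteness of $\pi_1(M)$. Above this threshold one can attach handles freely, by the following result. The purpose of this note is to give it a simpler proof.

\begin{theorem}[Antonelli--Xu {\cite[Theorem 1]{AX25}}]\label{thm:main}
    Fix $n\geq3$, $\gamma>\frac{n-1}{n-2}$ and $\lambda\in\RR$. Suppose that $(M^n,g)$ is complete, not necessarily connected, and satisfies $\lambda_1(-\gamma\Delta+\Ric)\geq\lambda$. Given two points $x_1\neq x_2$ of $M$ and $\varepsilon>0$, one can find a complete manifold $(M',g')$ such that:
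    \begin{enumerate}[label={(\roman*)}, nosep]
        \item $M'$ is the result of deleting a small ball around each $x_i$ and joining the two boundary spheres by a cylinder $[0,1]\times\Sph^{n-1}$;
        \item $g'$ agrees with $g$ on $M\setminus\big(B(x_1,\varepsilon)\cup B(x_2,\varepsilon)\big)$;
        \item $\lambda_1(-\gamma\Delta_{g'}+\Ric_{g'})\geq\lambda-\varepsilon$.
    \end{enumerate}
\end{theorem}

Placing the two points in different manifolds, or in one coordinate ball, and taking $\varepsilon$ small, one obtains the statements about connected sums.

\begin{corollary}[{\cite[Corollaries 1 and 2]{AX25}}]
    Let $n,\gamma,\lambda$ be as above. If $M_1^n$ and $M_2^n$ carry complete metrics with $\lambda_1(-\gamma\Delta+\Ric)>\lambda$, then so do $M_1\#M_2$ and $M_1\#(\Sph^{n-1}\times\Sph^1)$.
\end{corollary}

The proof in \cite{AX25}, which is adapted to manifolds with boundary in \cite{ALS}, starts from a model going back to \cite[Proposition 3.5]{BC}: a warped product $\dd t^2+f(t)^2g_{\Sph^{n-1}}$ with the function $f^{2-n}$. Antonelli and Xu take $f$ convex and equal to $|t|$ for large $|t|$, and use cutoffs to join a small copy of this model to $g$ and to a Green's function on $M$. On the flat ends of the model $f^{2-n}$ is harmonic, so the inequality in (B) has no room to spare there. They therefore expand the Ricci tensor of the glued metric and compare the errors with $f''$ where $f''$ tends to zero. They also need the asymptotics of the Green's function, with two derivatives, at its poles.

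We keep their model metric and their plan of gluing in a function with two poles, but we change the order of the poles. The assumption $\gamma>\frac{n-1}{n-2}$ says exactly that there is an exponent $a$ with
\begin{equation}\label{eq:a}
    \frac{n-1}{\gamma}<a<n-2.
\end{equation}
Using $f^{-a}$ in place of $f^{2-n}$ removes both difficulties. First, $f^{-a}$ is a \textit{strict} supersolution on the whole model, flat ends included. On a compact piece of the model this survives every $C^2$-small perturbation, so the curvature of the glued metric never has to be computed. Second, if $r$ is the distance from $\{x_1,x_2\}$, then $r^{-a}$ is already a supersolution near these points. Cutting it off and adding a large multiple of the function in (B) gives a global supersolution, whose form near the poles is known exactly. No Green's function is needed.

The strict superharmonicity of $|y|^{-a}$ on $\RR^n\setminus\{0\}$ for $0<a<n-2$ is classical. It underlies Hardy's inequality, and weights of this kind are standard in gluing constructions for scalar curvature; see for example \cite{Maz}.

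\begin{remark}
    The proof also gives the subcritical version in \cite[Remark 1]{AX25}. Suppose that $-\gamma\Delta u+\Ric\cdot u\geq(\lambda+W)u$, with $u>0$ and with $W>0$ continuous. The proof of Lemma \ref{lem:v} applies with the function $W/2$ in place of $\varepsilon$, and Proposition \ref{prop:tunnel} is unchanged. For small $s$, the pair $(g',u')$ built below then satisfies $-\gamma\Delta_{g'}u'+\Ric_{g'}\cdot u'>\lambda u'$ at every point. This is the same hypothesis on $M'$, with a new continuous function $W'>0$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Notation and setup}

For any metric $h$, write $L_h:=-\gamma\Delta_h+\Ric_h$. For a constant $s>0$ we have $L_{s^2h}=s^{-2}L_h$. Fix $a$ as in \eqref{eq:a} and $u$ as in (B), so that $u>0$ and $L_gu\geq\lambda u$. Put
\[
\mu:=\lambda-\varepsilon,\qquad M^*:=M\setminus\{x_1,x_2\},\qquad r:=d(\,\cdot\,,\{x_1,x_2\}),
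\]
where points in different components are at distance $+\infty$. The next lemma provides the function that we use outside the tunnel. It is proved in Section \ref{sec:v}.

\begin{lemma}\label{lem:v}
    There are a constant $K>0$ and a positive function $v\in C^{2,\alpha}_{\loc}(M^*)$ such that $L_gv\geq\mu v$ on $M^*$, and $v=r^{-a}+Ku$ near $x_1$ and $x_2$.
\end{lemma}

To define the model, fix a smooth function $f:\RR\to(0,\infty)$ with
\begin{equation}\label{eq:f}
    f(t)=|t|\quad\text{for }|t|\geq1,\qquad f''(t)>0\quad\text{for }|t|<1.
\end{equation}
The convolution of $|t|$ with the standard mollifier supported on $[-1,1]$ is one such function. Set
\[
T:=[-3,3]\times\Sph^{n-1},\qquad g_0:=\dd t^2+f(t)^2g_{\Sph^{n-1}},\qquad v_0:=f(t)^{-a}.
\]

We now match the two ends of $T$ with small annuli in $M$. Identify each $T_{x_i}M$ with $\RR^n$ by any linear isometry. Let $s>0$ be so small that $3s$ is less than $\varepsilon$, $\frac12d(x_1,x_2)$ and the injectivity radii at $x_1,x_2$, and that $v=r^{-a}+Ku$ on $\{0<r\leq3s\}$. Then
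\[
\Phi_s(t,\theta):=\begin{cases}
    \exp_{x_1}(s|t|\theta), & -3\leq t\leq-1,\\
    \exp_{x_2}(s|t|\theta), & 1\leq t\leq3,
\end{cases}
\]
is a diffeomorphism from $\{1\leq|t|\leq3\}\subset T$ onto $\{s\leq r\leq3s\}\subset M$, and $r\circ\Phi_s=s|t|$. Take a smooth function $\eta=\eta(t)$ with values in $[0,1]$, independent of $s$, which is $0$ for $|t|\leq3/2$ and $1$ for $|t|\geq2$. On $T$ define
\begin{equation}\label{eq:glue}
    g_s:=(1-\eta)\,g_0+\eta\,s^{-2}\Phi_s^*g,\qquad
    v_s:=(1-\eta)\,v_0+\eta\,s^{a}\,\Phi_s^*v.
\end{equation}
These are convex combinations, so $g_s$ is a smooth metric and $v_s$ is a positive $C^{2,\alpha}$ function.

\begin{prop}\label{prop:tunnel}
    There is $c>0$ such that $L_{g_s}v_s\geq c\,v_s$ on $T$ for all sufficiently small $s$.
\end{prop}

We first deduce the theorem, and prove the proposition afterwards.

\begin{proof}[Proof of Theorem \ref{thm:main}]
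    Form $M'$ from $T$ and $\{r>2s\}\subset M$ by identifying $\{2<|t|\leq3\}$ with $\{2s<r\leq3s\}$ through $\Phi_s$. Thus $T$ replaces the two balls $B(x_i,3s)$, as required in (i). Define
    \[
    (g',u'):=\begin{cases}
        (s^2g_s,\ s^{-a}v_s) & \text{on }T,\\
        (g,\ v) & \text{on }\{r>2s\}.
    \end{cases}
    \]
    The two definitions agree on the overlap, where $\eta=1$. Hence $g'$ is smooth and $0<u'\in C^{2,\alpha}_{\loc}(M')$. Property (ii) holds because $3s<\varepsilon$. The metric $g'$ is complete, since we have only replaced a compact part of $M$ by the compact set $T$.

    On $\{r>2s\}$ we have $L_{g'}u'\geq\mu u'$ by Lemma \ref{lem:v}. On $T$, Proposition \ref{prop:tunnel} gives
    \[
    L_{g'}u'=s^{-2-a}L_{g_s}v_s\geq cs^{-2}u'\geq\mu u'
    \]
    once $s$ is small enough. So $u'$ satisfies (B) on $M'$ with the constant $\mu=\lambda-\varepsilon$, which is (iii).
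\end{proof}

\subsection{Proof of Proposition \ref{prop:tunnel}}

We begin with the model.

\begin{lemma}\label{lem:model}
    We have $L_{g_0}v_0>0$ at every point of $T$.
\end{lemma}

\begin{proof}
    The Ricci tensor of the warped product $g_0$ has the eigenvalues
    \[
    -(n-1)\frac{f''}{f}\qquad\text{and}\qquad-\frac{f''}{f}+(n-2)\frac{1-(f')^2}{f^2},
    \]
    along $\partial_t$ and along the spheres respectively. By \eqref{eq:f} we have $f''\geq0$ and $|f'|\leq1$, so $\Ric_{g_0}=-(n-1)f''/f$. Moreover,
    \[
    \frac{\Delta_{g_0}v_0}{v_0}=\frac{v_0''}{v_0}+(n-1)\frac{f'}{f}\,\frac{v_0'}{v_0}
    =-a\frac{f''}{f}-a(n-2-a)\frac{(f')^2}{f^2}.
    \]
    Therefore
    \[
    \frac{L_{g_0}v_0}{v_0}=\big(\gamma a-(n-1)\big)\frac{f''}{f}+\gamma a(n-2-a)\frac{(f')^2}{f^2}.
    \]
    Both coefficients are positive by \eqref{eq:a}, so both terms are nonnegative. By \eqref{eq:f}, the first term is positive for $|t|<1$ and the second is positive for $|t|\geq1$.
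\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tunnel}]
    On either component of $\{1\leq|t|\leq3\}$, use the coordinates $y=|t|\theta\in\RR^n$. Since $f=|t|$ there, $g_0$ is the Euclidean metric and $v_0=|y|^{-a}$. Writing $g$ and $u$ in normal coordinates at the corresponding point $x_i$, we have
    \[
    s^{-2}\Phi_s^*g=g_{jk}(sy)\,\dd y^j\dd y^k,\qquad
    s^a\,\Phi_s^*v=|y|^{-a}+Ks^au(sy).
    \]
    The functions $g_{jk}$ and $u$ are $C^2$ near the origin, $g_{jk}(0)=\delta_{jk}$, and $a>0$. So as $s\to0$ these two expressions converge to $g_0$ and $v_0$ in $C^2(\{1\leq|y|\leq3\})$. Since $\eta$ is fixed, \eqref{eq:glue} gives
    \[
    g_s\to g_0,\qquad v_s\to v_0\qquad\text{in }C^2(T).
    \]
    It follows that $\Delta_{g_s}v_s\to\Delta_{g_0}v_0$ uniformly. The Ricci tensors also converge uniformly, and hence so do their least eigenvalues. Thus $L_{g_s}v_s/v_s\to L_{g_0}v_0/v_0$ uniformly on $T$. By Lemma \ref{lem:model} and the compactness of $T$, the limit has a positive minimum. We take $c$ to be half of this minimum.
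\end{proof}

\section{Construction of the singular supersolution}\label{sec:v}

It remains to produce the function $v$.

\begin{proof}[Proof of Lemma \ref{lem:v}]
    Near $x_1$ and $x_2$ we have $|\nabla r|=1$ and $\Delta r=\frac{n-1}{r}+O(r)$, and $\Ric$ is bounded. Hence, as $r\to0$,
    \[
    (L_g-\mu)\,r^{-a}=\gamma a(n-2-a)\,r^{-a-2}+O(r^{-a}).
    \]
    This is positive for small $r$, because $0<a<n-2$.

    Choose a nonnegative $\chi\in C_c^\infty(M)$ which equals $1$ near $x_1$ and $x_2$, with support so small that $w:=\chi r^{-a}$, extended by zero, is smooth on $M^*$. The continuous function $(L_g-\mu)w$ is positive near $x_1,x_2$ and vanishes outside $\supp\chi$. It is therefore nonnegative outside a compact subset of $M^*$. On that subset it is bounded, while $\varepsilon u$ has a positive lower bound. So there is $K>0$ with
    \[
    (L_g-\mu)w\geq-K\varepsilon u\qquad\text{on }M^*.
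    \]
    Since $(L_g-\mu)u\geq\varepsilon u$, the positive function $v:=w+Ku$ satisfies $(L_g-\mu)v\geq0$ on $M^*$. Near $x_1$ and $x_2$ it equals $r^{-a}+Ku$.
\end{proof}

\end{document}
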